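\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
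\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Kato's Congruences for Convolutions of Hilbert Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a newform of even weight $k\ge2$ and trivial character, ordinary at an odd prime $p$. We prove Kato's false Tate curve congruences for all the critical values of $f$, to the full modulus $p^{2n}$ and with the canonical periods of $f$. We assume that the residual image is large, that the cyclotomic $\mu$-invariants vanish, and, if $k\not\equiv2 \bmod p-1$, a non-anomalous condition at $p$. There is no bound on the weight, and no hypothesis on congruence primes or on the periods of base changes.
\end{abstract}

\section{Introduction}

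Non-commutative Iwasawa theory \cite{CFKSV} predicts that the critical values of an ordinary motive, twisted by the Artin representations of a $p$-adic Lie extension, are specialisations of a single element of a $K_1$-group. For the false Tate curve extension, Kato turned this prediction into explicit congruences between abelian $p$-adic $L$-functions. We prove these congruences for elliptic modular forms, under the three hypotheses stated below.

Fix an odd prime $p$ and an integer $\Delta>1$ which is not a $p$-th power. Put
\[
\Q_{FT}=\bigcup_n\Q\big(\mu_{p^n},\sqrt[p^n]{\Delta}\big),\qquad G=\Gal(\Q_{FT}/\Q)\cong\Z_p\rtimes\Z_p^\times .
\]
Let $K_n=\Q(\mu_{p^n})$, let $F_n$ be its real subfield, and put $U^{(0)}=\Z_p^\times$ and $U^{(n)}=1+p^n\Z_p$. For $n\geq1$ the abelianisation of $\Gal(\Q_{FT}/K_n)$ is $\G_n=\Z/p^n\times U^{(n)}$. If $\chi_n$ is a faithful character of the first factor and $\psi$ is a character of the second, we write $\rho_n\otimes\psi=\Ind_{K_n}^\Q(\chi_n\psi)$. We also put $\rho_0=1$. Characters of these groups always have finite order.

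Let $N_{i,j}$ be the norm from the Iwasawa algebra of $U^{(i)}$ to that of $U^{(j)}$, and let $\varphi$ be induced by $u\mapsto u^p$. Kato \cite{Kato} showed that the image of $K_1(\Z_p[[G]])$ in $\prod_n\Z_p[[U^{(n)}]]^\times$ consists of the sequences $(a_n)$ for which
\begin{equation}\label{kato}
\prod_{1\le j\le n}N_{j,n}\left(\frac{a_j}{N_{0,j}(a_0)}\cdot\frac{\varphi\circ N_{0,j-1}(a_0)}{\varphi(a_{j-1})}\right)^{p^j}\equiv1\mod p^{2n}\qquad(n\ge1).
\end{equation}
The conjecture is that \eqref{kato} holds when $a_n$ is the $p$-adic $L$-function of a modular form twisted by $\rho_n$.

Bouganis and V.~Dokchitser \cite{BD} proved algebraicity of the twisted values by writing them as Rankin convolutions over $F_n$. In the same way Delbourgo and Ward \cite{DW} obtained \eqref{kato} modulo $p^{n+1}$ for semistable elliptic curves. Ward \cite{Ward} extended this to weight $k<p+2$. His forms have rational coefficients and satisfy no congruence with other Hilbert modular forms, and his period is the Petersson norm over $F_n$. With N\'eron periods, Bouganis \cite{Bou} proved a first-layer congruence for $p=3$, and identified the comparison of periods over $F_1$ and $\Q$ as an obstacle for $p>3$. There is numerical evidence in higher weight in \cite{CDLSS}, and higher-dimensional towers are studied in \cite{DP}. For CM motives, transfer congruences were proved by Bouganis \cite{BouCM} and Kim \cite{Kim}. To our knowledge, the literature does not go beyond the modulus $p^{n+1}$ for forms without CM.

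Let $f\in S_k(\Gamma_0(N))$ be a newform. Identify $\mathbb C$ with $\overline{\Q}_p$, and let $\OO$ be the ring of integers of a finite extension of $\Q_p$ containing the Fourier coefficients $C(n,f)$. Let $\bar\rho:G_\Q\to\GL_2(\F)$ be the residual representation, over the field generated by its traces.

\medskip\noindent
\textit{Hypothesis (Ord):} $p\nmid N$ and $C(p,f)$ is a unit. If $k\not\equiv2\bmod p-1$, then $C(p,f)^2-1$ is also a unit.

\medskip\noindent
\textit{Hypothesis (Im):} the image of $\bar\rho$ contains $\SL_2(\F)$. If $\F=\F_5$, then the image of some inertia group $I_\ell$ with $\ell\ne5$ has order divisible by $5$.

\medskip
Let $\alpha$ and $\beta$ be the roots of the Hecke polynomial at $p$, with $\alpha$ a unit. Let $\Sigma$ be the set of primes $\ell\neq p$ dividing $N\Delta$; a superscript on an $L$-function lists the Euler factors removed. For an Artin representation $\rho$ and $1\le r\le k-1$, put
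\[
\LL^*(f,\rho,r)=\Big(\frac{\Gamma(r)}{(2\pi\ii)^r}\Big)^{\dim\rho}\,
\frac{L^{\Sigma,p}(f,\rho,r)}{\epsilon_p(\rho,r)\,\alpha^{f_p(\rho)}}\cdot
\frac{P_p(\rho^\vee,\alpha^{-1}p^{r-1})}{P_p(\rho,\alpha p^{-r})}.
\]
Here $\epsilon_p$, $f_p$ and $P_p$ are the epsilon factor, conductor exponent and local polynomial at $p$. Put $\LL(f,\rho,r)=\LL^*(f,\rho,r)/(\Omega^+)^{d^+}(\Omega^-)^{d^-}$, where $d^\pm$ is the multiplicity of $\pm(-1)^{r-1}$ as an eigenvalue of complex conjugation on $\rho$.

We require $\Omega^+\Omega^-$ to be the canonical period: the adjoint $L$-value divided by the order of the adjoint Selmer group, as in \eqref{period}. By theorems of Hida, Wiles and Diamond, the periods defined by integral cohomology have this property (see \cite{DDT,DFG,EPW}), but we only use \eqref{period} itself. Let $\mathbf L_p(f,\rho_0,r)$ be the usual measure on $\Z_p^\times$ with values $\LL(f,\psi,r)$, as in \cite{MTT}.

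\medskip\noindent
\textit{Hypothesis ($\mu=0$):} $\mathbf L_p(f,\rho_0,r)$ lies in $\OO[[\Z_p^\times]]$, and each of its $p-1$ components has $\mu$-invariant zero.

\medskip
This is the analytic form of Greenberg's conjecture for $f$ over $\Q(\mu_p)$. It does not depend on $r$ or on $\Sigma$, and it makes the denominators $N_{0,j}(a_0)$ invertible after localising at $p$.

\begin{theorem}\label{thm1}
Assume (Ord), (Im) and ($\mu=0$). For all $n\ge1$ and $1\le r\le k-1$ there is a unique $\mathbf L_p(f,\rho_n,r)\in\OO[[U^{(n)}]]$ such that
\[
\psi\big(\mathbf L_p(f,\rho_n,r)\big)=\LL(f,\rho_n\otimes\psi,r)
\]
for every character $\psi$ of $U^{(n)}$. It is congruent to $N_{0,n}\mathbf L_p(f,\rho_0,r)$ modulo $p$.
\end{theorem}

\begin{theorem}\label{thm2}
Assume in addition that $\OO$ is unramified over $\Z_p$, and let $\varphi$ act on $\OO$ by Frobenius. Then for each $1\le r\le k-1$ the elements $a_j=\mathbf L_p(f,\rho_j,r)$ satisfy \eqref{kato} in $\OO[[U^{(n)}]]_{(p)}$, modulo $p^{2n}$, for every $n\ge1$.
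\end{theorem}

The level $N$ need not be squarefree, and $\Delta$ need not be prime to $Np$. The second half of (Ord) is empty for elliptic curves and for $p=3$. If $\OO=\Z_p$ and $a_0$ is a unit, Kato's theorem now gives a non-abelian $p$-adic $L$-function in $K_1(\Z_p[[G]])$. For ramified $\OO$, Proposition \ref{measure} is a substitute for Theorem \ref{thm2} that does not involve $\varphi$. We have not been able to remove the three hypotheses.

In \S\ref{s2} and \S\ref{s3} we show that the Fourier coefficients of the Rankin--Selberg kernels over $F_1,\dots,F_n$ are ghost components of Witt vectors. This is a form of the orbit counting used for the Tate motive by Kato, Ritter--Weiss \cite{RW} and Kakde \cite{Kakde}. In \S\ref{s4} we project onto $f$ without losing this property, using a determinant of the kind Tate introduced for complete intersections. The periods then have to be compared only over $F_1$. This is done in \S\ref{s5} and \S\ref{s6}, by raising the level until the twisted adjoint Selmer groups vanish. The link between such period relations and twisted adjoint $L$-values goes back to Hida; for quadratic fields see Tilouine and Urban \cite{TU}. The theorems are deduced in \S\ref{s7}.

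\section{Convolutions and Hecke Algebras}\label{s2}

Let $v$ be the valuation with $v(p)=1$, and write $x\sim y$ if $v(x)=v(y)$. On an Iwasawa algebra, $v$ denotes the $\mu$-invariant. For an $\OO$-module $X$ we put $v(X)=\operatorname{length}(X)/\operatorname{length}(\OO/p)$. The cyclotomic and Teichm\"uller characters are $\kappa$ and $\omega$. From now on $\Sigma$ may be any finite set of primes, not containing $p$, which contains the set above. Put $m=4+\max_\ell\operatorname{ord}_\ell N$ and $M=\prod_{\ell\in\Sigma}\ell^m$.

Let $F$ be $\Q$ or one of the $F_j$. Let $d$ be its degree, $\p$ its prime above $p$, $\fd=\p^\delta$ its different and $D_F=p^\delta$ its discriminant. The representation $\bar\rho|_{G_F}$ is absolutely irreducible. Its two characters on $I_\p$, namely $\omega^{k-1}$ and $1$, are distinct because $k$ is even. So there is a universal ring $R_F$ for the deformations of $\bar\rho|_{G_F}$ that are unramified outside $\Sigma\cup\{p\}$, have determinant $\kappa^{k-1}$, and have an unramified quotient of rank one at $\p$.

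Consider the ordinary Hilbert modular forms over $F$ of parallel weight $k$, level $M\p$ and trivial character. The operators $T_\fl$ ($\fl\nmid Mp$) and $U=U_\p$ generate an $\OO$-algebra; let $\T_F$ be its local factor at the base change of $f$. It is reduced and finite flat over $\OO$, and it is a quotient of $R_F$ by \cite{Wiles88,Carayol}. We call its points $h$ eigenforms. A linear form $\Phi$ on $\T_F$ can be written uniquely as $\Phi(t)=\sum_h\Phi[h]\,t(h)$. Enlarging $\OO$ to contain the values of $h$, put
\[
s_F(h)=v(\wp/\wp^2),\qquad\wp=\ker(R_F\xrightarrow{\ h\ }\OO).
\]

If $h$ is a newform of level prime to $p$ occurring in $\T_\Q$, we use the same letter for its base change. With $\alpha,\beta$ now attached to $h$, put
\[
\mathcal E(h)=\Big(1-\frac\beta\alpha\Big)\Big(1-\frac\beta{p\alpha}\Big),\qquad
\A_F(h)=D_F^k\,\mathcal E(h)\Big(\frac{\Gamma(k)}{\pi^{k+1}}\Big)^dL^\Sigma(1,\Ad h/F).
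\]
The normalisation of the periods, for the set $\Sigma$ of the introduction, is
\begin{equation}\label{period}
v\big(\A_\Q(f)/\Omega^+\Omega^-\big)=s_\Q(f).
\end{equation}

Fix $r$. Let $\sigma$ be a totally odd two-dimensional Artin representation of $\Gal(\Q_{FT}/F)$, which is either a sum of characters or induced from $K_j$. It is tame at $\Sigma$. The character $\eta=\det\sigma$ is cyclotomic, so it is unramified outside $p$. Let $\Theta_\sigma$ be the form of weight one with Dirichlet series $L^{\Sigma,p}(\sigma,s)$. For integral $\fa$ prime to $p$ put
\begin{equation}\label{eis}
C(\fa,\mathbf E_\sigma)=M^d\sum_{\ft\mid M}\mu(\ft)\eta(\ft)N\ft^{-r}\sum_{\fb\fc=\fa\ft,\ M\mid\fb}N\fb^{k-1-r}\,N\fc^{r-1}\,\eta^{-1}(\fc),
\end{equation}
and put $C(\fa,\mathbf E_\sigma)=0$ for all other fractional ideals. Finally put
\[
\phi_\sigma(\fa)=\sum_{0\ll\xi\ll1}C(\xi\fa,\Theta_\sigma)\,C((1-\xi)\fa,\mathbf E_\sigma).
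\]
Hecke operators act on functions of ideals by the usual weight $k$ formulae. Call a polynomial $\varepsilon$ in them a \emph{projector} if it is divisible by $U$, is a unit in $\T_F$, and is a non-unit in the other local factors.

\begin{prop}\label{RS}
For any projector $\varepsilon$, the formula
\[
\Phi_\sigma(t)=\lim_{b\to\infty}(t\,\varepsilon^{b!}\phi_\sigma)(\OO_F)
\]
defines a linear form on $\T_F$, independent of $\varepsilon$. If $h$ is a newform of level prime to $p$ occurring in $\T_\Q$, then
\[
\Phi_\sigma[h]=u\cdot\LL^*(h,\Ind_F^\Q\sigma,r)\big/\A_F(h),
\]
where $u$ is a $p$-adic unit independent of $\sigma$.
\end{prop}

\begin{proof}
We use Jacquet's form \cite{Jacquet} of the Rankin--Selberg method; for the calculation at $\p$ compare \cite{Hsieh}. Let $\mathbf e$ be the standard additive character of $\mathbb A_F/F$. We use self-dual measures and $d^\times y=dy/|y|$. Write $a(y)=\operatorname{diag}(y,1)$, write $n(x)$ and $\bar n(x)$ for upper and lower unipotent matrices, and put $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For a Whittaker function, $W(y)$ means $W(a(y))$.

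A holomorphic form of weight $l$ has finite Whittaker function $|y|^{l/2}C(y\fd)$ and archimedean factors $y^{l/2}e^{-2\pi y}$. For a nearly holomorphic form there is also a polynomial in the $1/y$, and we define $C(\fa)$ by its constant term.

Put $s=r-\frac{k-1}2$, $\mu_1=|\cdot|^{s-1/2}$ and $\mu_2=\eta^{-1}\mu_1^{-1}$. A local section $\FF$ of the principal series of $(\mu_1,\mu_2)$ has Whittaker function
\[
W_{\mathbf E}(y)=\mu_2(y)|y|^{1/2}\int\FF(wn(x))\,\mathbf e(-xy)\,dx .
\]
Let $S$ be the set of places dividing $Mp\infty$. We choose sections as follows.
\begin{itemize}
\item Outside $S$, $\FF$ is spherical with $\FF(1)=L_\fq(2s,\eta)$.
\item At $\fq\mid M$, $\FF(\bar n(x))=N\fq^m1_{\fq^m}(x)$. Then $\FF(wn(x))$ equals $N\fq^m(\mu_2/\mu_1)(x)|x|^{-1}$ for $|x|\ge N\fq^m$ and vanishes elsewhere. Integrating gives the $\fq$-factor of \eqref{eis}.
\item At $\p$, $\FF$ is supported on the big cell, and $W_{\mathbf E}(y)$ equals $|y|^{(k-1)/2}$ if $y$ generates $\fd^{-1}$ and vanishes otherwise.
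\item At a real place $\FF$ has weight $k-1$, so $\FF(wn(x))$ is proportional to $(x+\ii)^{-r}(x-\ii)^{k-1-r}$. By the residue theorem $W_{\mathbf E}$ is nearly holomorphic of degree $\min(r-1,k-1-r)<k/2$. Its constant term is $1$ when $\FF(1)$ is $\Gamma(r)\pi^{-r}$ times suitable powers of $2$ and $\ii$.
\end{itemize}
The resulting Eisenstein series $\mathbf E_\sigma$ is entire in $s$, since $\eta$ is odd. By the choice at $\p$, its constant term vanishes on the Borel subgroup. Its coefficients are \eqref{eis}, so those of $\Theta_\sigma\mathbf E_\sigma$ are the $\phi_\sigma(\fa)$.

Since the degree is less than $k/2$, this product is a holomorphic form $H$ plus Maass--Shimura derivatives of holomorphic forms with algebraic coefficients \cite{Shimura78}. The derivatives are orthogonal to holomorphic cusp forms, and their coefficients at $\fa p^b$ tend to $0$ uniformly in $\fa$. The ordinary projection of $H$ has level $M\p$ (see \cite{Hida91}). Hence $\Phi_\sigma(t)$ is the first coefficient of $t$ applied to the $\T_F$-component of $H$. This proves the first claim.

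Let $\Pi$ be the automorphic representation of $h$ over $F$. Unfold the Rankin--Selberg integral, and compute the Petersson product as the residue of the integral for $\Pi\times\Pi$. This shows that the $\Pi$-component of $H$ has Whittaker function
\[
\frac{L^S(h,\sigma,r)}{2L^S(1,\Ad h/F)}\prod_\fq W_\fq .
\]
Here $W_\fq$ is the normalised spherical vector outside $S$. For $\fq\in S$ it is determined by requiring that, for all $W'$ in the Whittaker model of $\Pi_\fq$,
\begin{equation}\label{local}
\int W'(-y)W_\fq(y)\,d^\times y=\iint W'(a(-y)\bar n(x))\,W_\Theta(a(y)\bar n(x))\,\FF(\bar n(x))\,|y|^{s-1}dx\,d^\times y .
\end{equation}

At a real place, \eqref{local} makes $W_\fq$ equal to the standard vector times
\[
\pi\FF(1)\Gamma(r)(4\pi)^{k-r}/\Gamma(k)\ \sim\ \Gamma(r)^2\pi^{-2r}\cdot\pi^{k+1}/\Gamma(k).
\]

Let $\fq\mid M$. The conductor exponent of $h$ exceeds that of $\bar\rho$ by at most $2$. So the vectors of $\Pi_\fq$ and $\sigma_\fq$ with Kirillov function $1_{\OO_\fq^\times}$ are fixed by $\bar n(\fq^m)$, and \eqref{local} gives $W_\fq(y)=1_{\OO_\fq^\times}(y)$.

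At $\p$, let $\varpi$ be a uniformiser and $\nu$ the unramified character with $\nu(\varpi)=\alpha p^{(1-k)/2}$. The normalised ordinary vector is $\alpha^\delta W_\nu$, where $W_\nu(y)=\nu(y)|y|^{1/2}1_{\fd^{-1}}(y)$. Take for $W'$ the translate of $W_\nu$ by $w^{-1}a(\varpi^b)$, with $b$ large. This element conjugates $U$ into its adjoint, so pairing with $W'$ sees only the ordinary part of $W_\p$. Put $c=\nu(\varpi^b)|\varpi^b|^{1/2}$.

We may replace $\bar n(x)$ by $wn(x)$ in \eqref{local}, and then $W'(a(-y)wn(x))=c\,\nu(y)|y|^{1/2}$ on the support of the other factors. Put $W_1(g)=\int W_\Theta(gn(x))\FF(wn(x))dx$. By the local functional equation, the right side of \eqref{local} is
\begin{align*}
c\int W_1(a(y)w)\nu(y)|y|^{s-1/2}d^\times y
&=\frac{c}{\gamma(s,\sigma\otimes\nu)}\int W_\Theta(y)W_{\mathbf E}(-y)\nu^{-1}(y)|y|^{-1/2}d^\times y\\
&=c\,\gamma(s,\sigma\otimes\nu)^{-1}\alpha^\delta D_F^{-1/2}(1-p^{-1}).
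\end{align*}
Similarly, the pairing of $W'$ with $W_\nu$ is $c\int W_\nu(a(y)w)\nu(y)|y|^{1/2}d^\times y=c\,\gamma(1,\nu^2)^{-1}$. So $\p$ contributes
\[
\frac{\gamma(1,\nu^2)D_F^{-1/2}(1-p^{-1})}{\gamma(s,\sigma\otimes\nu)}
=\frac{\alpha^{2\delta}}{\gamma(s,\sigma\otimes\nu)\,D_F^k\,\mathcal E(h)\,L_\p(1,\Ad h)} .
\]
Gamma factors are inductive, up to a root of unity independent of $\sigma$. Multiplying the local contributions gives the formula.
\end{proof}

Put $\Lambda=\OO[[U^{(1)}]]$. Let $F$ be $\Q$ or $F_1$, and take $\sigma=\psi\omega^a\oplus\psi\omega^{a+1}$, where $\psi$ runs over the characters of $U^{(1)}$. The $\phi_\sigma(\fa)$ are then values of elements of $\Lambda$. So the $\Phi_\sigma$ are the specialisations of a linear map $\Phi_{F,a}:\T_F\to\Lambda$. By \eqref{period} and ($\mu=0$),
\begin{equation}\label{base}
v(\Phi_{\Q,a}[f])=-s_\Q(f)\qquad\text{for all }a.
\end{equation}

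\section{Fourier Expansions and Witt Vectors}\label{s3}

A finite sequence $(w_0,w_1,\dots)$ in a ring $B$ is a \emph{ghost sequence} if $w_i=\sum_{l\le i}p^lb_l^{p^{i-l}}$ for some $b_l\in B$. We recall the standard facts. Ghost sequences form a ring. They are stable under deleting the first term, and under the shift $(w_0,w_1,\dots)\mapsto(0,pw_0,pw_1,\dots)$. If $B$ has no $p$-torsion, every ghost sequence beginning with $0$ is a shift. We have $w_i\equiv w_{i-1}^p\bmod p$, and $w_i\equiv\varphi(w_{i-1})\bmod p^i$ for any Frobenius lift $\varphi$ on $B$.

Fix $n$. Put $C=\Gal(K_n/K_1)=\Gal(F_n/F_1)$, $C^{(j)}=\Gal(K_n/K_j)$ and $C_j=C/C^{(j)}$. Let $X$ be a $C$-set. We call a system of invariant functions $h_1,\dots,h_n:X\to B$ \emph{admissible} if, for each $x$ with stabiliser $C^{(s)}$, we have $h_j(x)=0$ for $j<s$ and $(h_s(x),\dots,h_n(x))$ is a ghost sequence. For example, this holds if $h_j$ is supported on $X^{C^{(j)}}$ and $h_{j+1}=h_j^p$ there. We call such a system \emph{multiplicative}.

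\begin{lemma}\label{ops}
Admissibility is preserved by sums, products, homomorphisms of $B$, and limits when $B$ is compact. Along an equivariant map, it is preserved by pull-back (restricted at level $j$ to the $C^{(j)}$-fixed points), and by summation over fibres when the sums are finite.
\end{lemma}

\begin{proof}
The first sentence is clear. Pull-back deletes initial terms of a ghost sequence. The fibre over a point with stabiliser $C^{(s')}$ is a union of $C^{(s')}$-orbits, and an orbit of size $p^{s-s'}$ contributes a ghost sequence shifted $s-s'$ times.
\end{proof}

Let $I$ be a finite set, and put $B[x]_j=B[x_{i,c}:i\in I,\ c\in C_j]$. Let $\pr_j$ denote the natural maps onto $B[x]_j$ from higher levels. We identify monomials of level $j$ with $C^{(j)}$-fixed monomials of level $n$, by sending each variable to the product of the variables above it. A polynomial is then a function on the $C$-set of monomials of level $n$.

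\begin{lemma}\label{det}
Let $\mathbf a$ be a square matrix over $B[x]_n$, indexed by $I\times C$, with $\mathbf a_{cu,cu'}=c(\mathbf a_{u,u'})$. Form the matrix $\mathbf a_j$ indexed by $I\times C_j$ by applying $\pr_j$, adding the columns in each $C^{(j)}$-orbit, and keeping one row from each orbit. Then $(\det\mathbf a_j)$ is admissible.
\end{lemma}

\begin{proof}
Let $X$ be the $C$-set of ways to choose, in each row of $\mathbf a$, a column and a monomial occurring in that entry. The $C^{(j)}$-fixed choices index the terms in the expansion of $\det\mathbf a_j$. Each term is a monomial, times a product of coefficients, times the sign of a self-map of $I\times C_j$ (zero if the map is not bijective).

Pass from $j$ to $j+1$. The monomial is unchanged, and the product of coefficients is raised to the power $p$. Bijectivity is unaffected. Each cycle becomes $p$ cycles of the same length, or one cycle $p$ times as long, so the sign is unchanged. Thus $(\det\mathbf a_j)$ is obtained by summing a multiplicative system over fibres.
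\end{proof}

The transfer $\G_j\to\G_{j+1}$ is $(x,u)\mapsto(px,u^p)$. Fix $e\ge0$ and put $A=\G_n/U^{(n+e)}$. The transfer identifies $\G_j/U^{(j+e)}$ with $A^{C^{(j)}}$, so a measure on $\G_j$ gives a function on $A$. We call a system of measures admissible if it is so on $A$ for every $e$.

Let $\theta$ be the quadratic character of $K_j/F_j$, and let $[\,\cdot\,]\in\G_j$ be the Artin symbol. For $\sigma=\Ind_{K_j}^{F_j}\chi$ we have $\eta(\fc)=\theta(\fc)\chi([\fc])$. Hence $\phi_\sigma(\fa)=\chi(\phi_j(\fa))$, where
\[
\phi_j(\fa)=\sum M^{[F_j:\Q]}\mu(\ft)\,\theta(\ft\fc)\,N\ft^{-r}N\fb^{k-1-r}N\fc^{r-1}\;[\mathfrak A\ft\fc^{-1}].
\]
The sum is over $0\ll\xi\ll1$, integral ideals $\mathfrak A$ of $K_j$ prime to $Mp$ with norm $\xi\fa$, and integral ideals $\ft,\fb,\fc$ of $F_j$ prime to $p$ with $\ft\mid M\mid\fb$ and $\fb\fc=(1-\xi)\fa\ft$.

\begin{prop}\label{fourier}
Regard $\phi_j$ as a function on $\{\text{ideals of }F_n\}\times A$, which vanishes at ideals not coming from $F_j$. Then $(\phi_j)$ is admissible over $\Z_p$.
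\end{prop}

\begin{proof}
Let $X$ be the $C$-set of all tuples $(\fa,\xi,\mathfrak A,\ft,\fb,\fc)$ as above at level $n$. Since $K_n/K_j$ and $F_n/F_j$ are unramified outside $p$, an invariant ideal prime to $p$ descends. The ideal $\fa$ is determined by $\xi$ and $\mathfrak A$. So $X^{C^{(j)}}$ is exactly the set of tuples at level $j$.

Extending a tuple from level $j$ to level $j+1$ applies the transfer to its Artin symbol. It raises the numerical coefficient to the power $p$, because $p$ is odd. Now apply Lemma \ref{ops}.
\end{proof}

\section{Integral $p$-adic Measures}\label{s4}

We now extract the $f$-component of the kernels. Congruences between $f$ and other Hilbert modular forms produce denominators, which must be cleared compatibly at all levels.

\begin{prop}\label{tower}
Suppose that $s_{F_1}(f)$ is finite. There are constants $\gamma_1,\dots,\gamma_n\in\OO$ with $v(\gamma_1)\le s_{F_1}(f)$, and an admissible system of measures $\lambda_j\in\OO[[\G_j]]$, such that
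\[
\chi(\lambda_j)=\gamma_j\,\Phi_\sigma[f],\qquad\sigma=\Ind_{K_j}^{F_j}\chi,
\]
for every character $\chi$ of $\G_j$.
\end{prop}

We first choose generators and relations for the algebras $\T_j=\T_{F_j}$. We will use the following remark.
\begin{itemize}
\item[(E)] Let $i\le j$. A lift $\varrho$ of $\bar\rho|_{G_{F_j}}$ with determinant $\kappa^{k-1}$, whose trace is invariant under $G_{F_i}$, extends uniquely to a lift of $\bar\rho|_{G_{F_i}}$ with determinant $\kappa^{k-1}$.
\end{itemize}
Indeed, by \cite{Carayol} and Schur's lemma, each $g\in G_{F_i}$ determines a unique matrix with reduction $\bar\rho(g)$ and determinant $\kappa^{k-1}(g)$ that conjugates $\varrho$ into $\varrho(g\cdot g^{-1})$. These matrices form the extension.

Let $\fl_i$ ($i\in I$) be primes of $F_n$ above distinct rational primes which split completely and do not divide $M$. Put $P_j=\OO[x]_j[y]$, and map $P_j$ to $\T_j$ by $x_{i,c}\mapsto T_{c\fl_i\cap F_j}$ and $y\mapsto U$. Let $J_j$ be the kernel. It is stable under $C$, and cyclic base change gives $\pr_j(J_n)\subset J_j$.

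By Chebotarev's theorem, $P_n\to\T_n$ is onto for large $I$. Then $P_j\to\T_j$ is also onto, because by (E) all the traces of $G_{F_j}$ lie in the image of $\T_n$. Moreover $\bar\rho|_{G_{F_n}}$ has only one extension to $G_{F_j}$ in characteristic $p$. So for large $I$ the $x_{i,c}$ separate $\T_j$ from the other local factors. We can therefore find polynomials $H_i$ over $\OO$ such that
\[
\varepsilon_j=y^{p^{j-1}}\prod_{i\in I,\ c\in C_j}H_i(x_{i,c})
\]
is a projector for every $j$.

\begin{lemma}\label{rel}
There exist $u_i\in J_n$ ($i\in I$), $Z\in P_1$ and $w_j\in J_j$ such that:
\begin{enumerate}
\item $\pr_1w_j=Z^{p^{j-1}}-1$;
\item the Jacobian determinant of the $\pr_1u_i$ and $Z-1$ at $f$ has valuation at most $s_{F_1}(f)$;
\item $\pr_1u_i$ is a power of $x_i$ plus terms of smaller total degree in the $x$'s.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\overline\T_j=P_1/\pr_1(J_j)$ is the ring of $C$-coinvariants of $\T_j$. By (E) it carries a representation of $G_{F_1}$, compatibly with the map $\overline\T_n\to\overline\T_j$. The ordinary line is canonical, so it is stable under the decomposition group of $F_1$ at $p$. Let $\vartheta$ be the character on the quotient. Choose an element $g$ of inertia which generates $C$, and let $Z$ lift $\vartheta(g)\in\overline\T_n$. Over $\overline\T_j$ the character $\vartheta$ is trivial on the inertia group of $F_j$. So $Z^{p^{j-1}}-1\in\pr_1(J_j)$, which gives (1).

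The ring $\overline\T_n/(Z-1)$ is a quotient of $R_{F_1}$. Let $\mathcal N$ be the span of the differentials at $f$ of $Z$ and of the elements of $\pr_1(J_n)$. Then $v(\OO^{|I|+1}/\mathcal N)\le s_{F_1}(f)$. If $dZ$ is not primitive in $\mathcal N$, then $\pr_1(J_n)$ already spans $\mathcal N$, and we can make $dZ$ primitive by changing the lift $Z$. Complete $dZ$ to a basis of $\mathcal N$ by elements $d\pr_1u_i$. This gives (2).

Finally, add to $u_i$ a high power of a monic polynomial in $x_{i,1}$ that lies in $J_n$. This gives (3) and does not change the differential.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tower}]
Fix $A$. The forms $\Phi_\sigma$ are the specialisations of a linear map $\Phi_j:P_j\to\OO[A]$ which kills $J_j$, namely $\Phi_j(t)=\lim(t\varepsilon_j^{b!}\phi_j)(\OO_{F_j})$.

\emph{Step 1.} Identify $y\in P_j$ with the monomial $y^{p^{n-j}}$ of level $n$, to match the ramification of $\p$. We claim that $(\Phi_j)$ is admissible on $\{\text{monomials in }x,y\}\times A$.

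For a monomial $\fm$, the value $(\fm\phi_j)(\OO_{F_j})$ is a combination of the $\phi_j(\fa)$. The exponent of $\p$ in $\fa$ is that of $y$ in $\fm$. The coefficient is a product over the primes $c\fl_i\cap F_j$, and each factor depends only on $i$ and on the two exponents. These coefficients form a multiplicative system in $(\fm,\fa)$. The system $(\varepsilon_j^{b!})$ is admissible by the diagonal case of Lemma \ref{det}. The claim follows from Proposition \ref{fourier} and Lemma \ref{ops}.

For a monomial $\fm$ in the $x$'s alone, put
\[
\widehat\Phi_j(\fm)=\sum_{b\ge0}\Phi_j(\fm y^b)\,Y^{-b}.
\]
This system is admissible over $\OO[[Y^{-1}]]$. To see this, fix $\fm$, a point of $A$, and the exponent $b'$ of $y$ at level $n$. The corresponding ghost sequence vanishes before the first of its levels $j_0$ at which $p^{n-j_0}\mid b'$. So it is a shift of a ghost sequence starting at $j_0$. Its $j$-th term is multiplied by $(Y^{-b'/p^{n-j_0}})^{p^{j-j_0}}$, so it remains a ghost sequence. Now sum over $b'$.

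\emph{Step 2.} Put
\[
B=\OO[X_i,Y]\big/\big(\pr_1u_i(X,Y):i\in I\big),\qquad\widehat B=B\otimes_{\OO[Y]}\OO((Y^{-1})).
\]
By Lemma \ref{rel}(3), $B$ is finite free over $\OO[Y]$. So neither ring has $p$-torsion, and $B\cap p\widehat B=pB$. By induction on the length, a ghost sequence in $\widehat B$ whose terms lie in $B$ is a ghost sequence in $B$.

Extend $\Phi_j$ and $\widehat\Phi_j$ $B$-linearly. For $u\in P_j$ put $\partial u=(u(x,Y)-u(x,y))/(Y-y)$. Summing a geometric series gives
\begin{equation}\label{geom}
\widehat\Phi_j\big(u(x,Y)\,t\big)=Y\,\Phi_j(t\,\partial u)\qquad(u\in J_j,\ t\in B[x]_j).
\end{equation}

Write $x-X$ for the column vector $(x_{i,c}-X_i)$. The polynomial $u_i(x,Y)\in B[x]_n$ vanishes at $x=X$, so it is a row vector times $x-X$. The translates of these rows under $C$ form a matrix $\mathbf a$ as in Lemma \ref{det}. We have $\mathbf a_j(x-X)=\mathbf u_j(x,Y)$, where $\mathbf u_j$ is the column of the $c(\pr_ju_i)$. Choose also a row $\mathbf b_j$ with $\mathbf b_j(x-X)=w_j(x,Y)-w_j(X,Y)$.

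By Step 1 and Lemmas \ref{ops} and \ref{det}, the system
\[
\Xi_j=\big(Z(X,Y)^{p^{j-1}}-1\big)\,\widehat\Phi_j(\det\mathbf a_j)
\]
is admissible on $A$ over $\widehat B$. The first factor is $w_j(X,Y)$. A column operation and \eqref{geom} therefore give
\[
\Xi_j=\widehat\Phi_j\left(\det\begin{pmatrix}\mathbf a_j&\mathbf u_j(x,Y)\\ \mathbf b_j&w_j(x,Y)\end{pmatrix}\right)
=Y\,\Phi_j(\det\mathbf M_j),\qquad
\mathbf M_j=\begin{pmatrix}\mathbf a_j&\partial\mathbf u_j\\ \mathbf b_j&\partial w_j\end{pmatrix}.
\]
Thus $\Xi_j$ has values in $B$, and the system is admissible over $B$.

\emph{Step 3.} Specialise $B\to\OO$ by sending $X_i$ and $Y$ to the eigenvalues of $f$, and let $\lambda_j$ be the image of $\Xi_j$. The matrix $\mathbf M_j$ sends the column $(x-X,y-Y)$ to $(\mathbf u_j,w_j)$, whose entries lie in $J_j$. So $\det\mathbf M_j$ vanishes at every eigenform other than $f$. Hence $\chi(\lambda_j)=\gamma_j\Phi_\sigma[f]$, with $\gamma_j=\alpha\det\mathbf M_j(f)$. This constant does not depend on $A$, so the $\lambda_j$ define measures. Finally, $\mathbf M_1(f)$ is the Jacobian matrix of Lemma \ref{rel}(2).
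\end{proof}

\section{Adjoint Selmer Groups}\label{s5}

To use Proposition \ref{tower} we need the analogue of \eqref{base} over $F_1$. For $p=3$ we have $F_1=\Q$, and there is nothing to do. In this section and the next we assume $p\ge5$, we let $F$ be $\Q$ or $F_1$, and we enlarge $\OO$ freely. The letter $\chi$ denotes a character of $\Gal(F_1/\Q)$.

Let $h$ be a newform of level prime to $p$ occurring in $\T_\Q$. Put $W=\ad^0\rho_h\otimes\Q_p/\Z_p$. Let $W^+\subset W$ consist of the maps from the unramified quotient at $p$ to the ordinary line. Let $\Sel(F,W)$ be the group of classes unramified outside $\Sigma\cup\{p\}$ which vanish in $H^1(I_\p,W/W^+)$. It is dual to $\wp/\wp^2$ (see \cite{Wiles95}). With the same definition for twists,
\[
\Sel(F_1,W)=\bigoplus_\chi\Sel(\Q,W\otimes\chi).
\]

At a prime $\fq\nmid p$, let $H^1_f$ be the maximal divisible subgroup of the local $H^1$. It has finite index. If $W^{I_\fq}$ is divisible, then $H^1_f$ is the unramified subgroup and $v(H^1/H^1_f)=-v(L_\fq(1,\Ad h))$; the same holds for twists. If $h$ is Steinberg at $\fq$, then $H^0$ and $H^1$ are finite and $H^1_f=0$. Let $\Sel^0\subset\Sel$ be the subgroup of classes lying in $H^1_f$ at all primes above $\Sigma$.

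\begin{lemma}\label{PT}
If $\Sel^0(F,W)$ is finite, then $\Sel(F,W)/\Sel^0(F,W)=\bigoplus_{\fq\mid M}H^1/H^1_f$. Hence $s_F(f)+v(\Phi_{F,a}[f])$ does not change when $\Sigma$ is enlarged.
\end{lemma}

\begin{proof}
Since $h$ has level prime to $p$, the groups $H^2(F_\p,W^+)$ and $H^2(F_\p,W)$ are finite. By local Euler characteristics, the condition at $\p$ has corank $d+\operatorname{corank}H^0(F_\p,W)$. Each real place contributes $-1$ to the Greenberg--Wiles formula, so the compact dual of $\Sel^0$ has rank zero. It is torsion-free, because $H^0(F,\ad^0\bar\rho(1))=0$. So it vanishes, and Poitou--Tate duality gives the first claim.

Enlarging $\Sigma$ thus adds the same amount to $s_F(f)$ and to $v(\A_F(f))$. The new Euler factors of $\LL^*$ have $\mu$-invariant zero. Now use Proposition \ref{RS}.
\end{proof}

\begin{lemma}\label{spread}
Let $\Phi:\T_F\to\Lambda$ be $\OO$-linear. Then $s_F(h)+v(\Phi[h])\ge0$ for every eigenform $h$. If equality holds for one $h$, then it holds for all $h$, and $R_F=\T_F$.
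\end{lemma}

\begin{proof}
The ring $R_F$ has a presentation $\OO[[x_1,\dots,x_l]]/(u_1,\dots,u_l)$; we recall why (see \cite{Boeckle}). Deformations with a stable line at $\p$ are controlled by the fibre of
\[
C^\bullet(G_{F,\Sigma\cup\{p\}},\ad^0\bar\rho)\to C^\bullet(F_\p,\ad^0\bar\rho/\text{Borel}).
\]
This complex has $h^0=h^3=0$ by (Im), and $h^1-h^2=2d-d=d$. Making the quotient character unramified takes $d$ further equations, since $\mu_p\not\subset F_\p$.

Write $u_i(x)-u_i(X)=\sum_ja_{ij}(x,X)(x_j-X_j)$, and put $t_h=\det(a_{ij}(x,x(h)))$. Then $t_h$ vanishes at all eigenforms other than $h$, and $v(t_h(h))=s_F(h)$. So
\[
s_F(h)+v(\Phi[h])=v(\Phi(t_h))\ge0 .
\]
The reduction of $t_h$ modulo the maximal ideal of $\OO$ does not depend on $h$. So equality for one $h$ gives equality for all. In that case the congruence ideal of $h$ in $\T_F$ has valuation at least $-v(\Phi[h])=s_F(h)$. The numerical criterion of Wiles and Lenstra \cite{DDT} then gives $R_F=\T_F$.
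\end{proof}

By \eqref{base} and these two lemmas, for every $\Sigma$, $a$ and $h$ we have
\begin{equation}\label{allh}
v(\Phi_{\Q,a}[h])=-s_\Q(h)>-\infty,\qquad R_\Q=\T_\Q .
\end{equation}

We use minimal ramification in the sense of \cite{Diamond}. At a minimally ramified prime $\ell$, the module $W^{I_\ell}$ is divisible.

\begin{prop}\label{raise}
There are a finite set $Q$ of primes $q\equiv-1\bmod p$, disjoint from $\Sigma$, and an ordinary newform $g$ lifting $\bar\rho$, of weight $k$, trivial character and level prime to $p$, with the following properties. The form $g$ is Steinberg at $Q$ and minimally ramified outside $Q\cup\{p\}$. For the set $\Sigma\cup Q$ and the module $W$ of $g$, we have $\Sel^0(\Q,W\otimes\chi)=0$ for every $\chi\ne1$.
\end{prop}

\begin{proof}
We follow Ramakrishna's method \cite{Ram,Taylor}, with the primes used by Flach \cite{Flach}. To treat all $\chi$ at once we use the two-prime device of \cite{KLR}.

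Put $V=\ad^0\bar\rho$, $V_\chi=V\otimes\chi$ and $V_\chi^*=\operatorname{Hom}(V_\chi,\F(1))$. Choose a basis in which complex conjugation is $(-1)^{k/2}\operatorname{diag}(1,-1)$. Let $\ft$ and $\fn$ be the diagonal and upper nilpotent lines in $V$. We use primes $q\notin\Sigma$ together with a Frobenius element that acts on $L=\Q(\bar\rho,\mu_p)$ as complex conjugation. Then $\chi(q)=1$. The spaces $H^1(\Q_q,\ft)$ and $H^1(\Q_q,\fn)$ are lines, and the first is the unramified subspace of $H^1(\Q_q,V)$.

For a class $z$ in the sum of these lines, let $u_q(z)$ and $\partial_q(z)$ be its two coordinates. For a class $z^*$ of $V_\chi^*$ unramified at $q$, define $u_q^*(z^*)$ by $\langle z,z^*\rangle_q=\partial_q(z)u_q^*(z^*)$.

\emph{Chebotarev.} Take finitely many linearly independent classes in each $H^1(\Q,V_\chi)$ and each $H^1(\Q,V_\chi^*)$. If $\F=\F_5$, suppose that they are unramified at the prime $\ell$ of (Im). Then the values of $u_q$ and $u_q^*$ on these classes can be prescribed, for infinitely many $q$.

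Indeed, the modules $V\otimes\omega^i$ are simple and pairwise non-isomorphic over $\F_p$, with endomorphism ring $\F$. The $V_\chi$ are the even twists and the $V_\chi^*$ are the odd ones. Restriction to $G_L$ is injective on the span of our classes. For $\F\neq\F_5$ this holds because $H^1(\SL_2(\F),V)=0$ (see \cite{DDT}); for $\F=\F_5$ it holds because the image of $I_\ell$ contains a Sylow $5$-subgroup of $\Gal(L/\Q)$. So the classes take arbitrary simultaneous values on $G_L$, and Chebotarev's theorem applies.

\emph{The residual Selmer groups.} Let $\chi\ne1$. Define $S_\chi(Q)\subset H^1(\Q,V_\chi)$ by the local conditions $H^1(\Q_q,\fn)$ at $q\in Q$, $H^1(\Q_p,V_\chi^+)$ at $p$, and the unramified condition elsewhere. All three characters of $V_\chi$ at $p$ are ramified. Also $H^2(\Q_p,V_\chi^+)=0$ unless $\chi=\omega^{2-k}$ and $\alpha^2\equiv1$, which (Ord) excludes. So the condition at $p$ is a line. By the Greenberg--Wiles formula, $S_\chi(Q)$ and its dual Selmer group $S_\chi^*(Q)$ have the same dimension.

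\emph{First we make every $S_\chi(Q)$ non-zero.} Suppose that $S_\chi(Q)=0$, and let $q\notin Q$. By the same formula there is a class $z_q$ which satisfies the local conditions away from $q$, lies in $H^1(\Q_q,\ft\oplus\fn)$, and has $\partial_q(z_q)=1$. Likewise there is a class $z_q^*$ which satisfies the dual conditions away from $q$, and has $\langle z,z_q^*\rangle_q=u_q(z)$ for unramified $z$. Global reciprocity gives $u_q(z_{q'})=-u^*_{q'}(z_q^*)$ for $q'\ne q$.

Choose $q_1,q_2,\dots$ in turn, and put $b_i=u_{q_i}(z_{q_i})$. Require that
\[
u_{q_j}(z_{q_i})=b_i=-u^*_{q_j}(z^*_{q_i})\qquad(i<j),
\]
and that $u_{q_j}$ vanishes on $S_{\chi'}(Q)$ for the other characters $\chi'$. Since $\F$ is finite, $b_i=b_j$ for some $i<j$. Then $z_{q_i}-z_{q_j}$ is a non-zero element of $S_\chi(Q\cup\{q_i,q_j\})$, and the other groups have not shrunk. Repeat this for each $\chi$.

\emph{Then we make them vanish together.} Choose $q$ so that $u_q^*$ is non-zero on every $S_\chi^*(Q)$. By reciprocity, $S_\chi(Q\cup\{q\})$ is then the kernel of $u_q$ on $S_\chi(Q)$. For each $\chi$ separately we may take $u_q$ to be zero or non-zero on this group. So we can bring all the dimensions down to one, and one last prime brings them all to zero.

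\emph{The form $g$.} Consider the deformations with determinant $\kappa^{k-1}$ which are minimally ramified outside $Q\cup\{p\}$, ordinary at $p$ (and flat if $k=2$), and of the shape $\left(\begin{smallmatrix}\kappa^{k/2}&*\\0&\kappa^{k/2-1}\end{smallmatrix}\right)$ at each $q\in Q$. The conditions away from $p$ are liftable, with tangent spaces of dimension $h^0$ (see \cite{Taylor}). So, as in Lemma \ref{spread}, the universal ring has dimension at least one \cite{Boeckle,KW}. By \eqref{allh} for $\Sigma\cup Q$, it is a quotient of $\T_\Q$. It therefore has a point $g$ of characteristic zero. The level of $g$ is prime to $p$, by ordinarity if $k>2$ and by flatness if $k=2$. The Ramanujan bound forces $g$ to be Steinberg at $Q$.

It remains to pull the conditions defining $\Sel^0(\Q,W\otimes\chi)$ back to $V_\chi$. Outside $Q\cup\{p\}$ we get the unramified condition, because $W^{I_\ell}$ is divisible. At $p$ we get $H^1(\Q_p,V_\chi^+)$, because $V_\chi/V_\chi^+$ has no inertia invariants. At $q\in Q$ we get the kernel of $H^1(\Q_q,V)\to H^1(\Q_q,W)$, which has dimension $h^0(\Q_q,V)=1$. This kernel contains $H^1(\Q_q,\fn)$, since that line maps through the divisible group $H^1(\Q_q,\OO(1)\otimes\Q_p/\Z_p)$. So $S_\chi(Q)=0$ gives $\Sel^0(\Q,W\otimes\chi)=0$.
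\end{proof}

\section{Integrality of Adjoint Values}\label{s6}

Let $g$ and $W$ be as in Proposition \ref{raise}, and put $s^0=v(\Sel^0(\Q,W))$. This is finite by \eqref{allh}.

\begin{prop}\label{adj}
For every $\chi\ne1$,
\[
v\left(\frac{p^k\,L(1,\Ad g\otimes\bar\chi)}{\mathcal E(g)\,L(1,\Ad g)}\right)\ge-s^0 .
\]
\end{prop}

The proof uses Shimura's integral \cite{Shimura75}, and Schmidt's way \cite{Schmidt} of removing unwanted Euler factors by the functional equation; see also \cite{RSV}. We need more than the usual integrality, because $s^0$ does not count congruences with forms that are old at $Q$. The extra input is that the kernel at $\chi$ is new at $Q$.

\begin{proof}
\emph{Step 1: the space of forms.} Choose a Dirichlet character $\varsigma$, of order prime to $p$ and ramified only at $N$, such that $\bar\rho\otimes\varsigma$ has the least possible conductor $N_0$. Then $g_0=g\otimes\varsigma$ has level $N_1=N_0\prod_{q\in Q}q$ and character $\epsilon=\varsigma^2$, of conductor $N_\epsilon$ say. Let $\mathcal S$ be the localisation of $S_k(N_1p,\epsilon;\OO)$ at the maximal ideal of the full Hecke algebra given by the ordinary stabilisation of $g_0$.

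At each $q\in Q$ the two residual Frobenius eigenvalues are distinct. So $\mathcal S[1/p]$ has a basis of normalised eigenforms $h$, one for each newform that occurs. At a prime $\ell\mid N_0$, all of them are of the same one of the following types \cite{Diamond}.
\begin{center}
\begin{tabular}{cll}
&local representation&$L_\ell(s,\Ad h)^{-1}$\\ \hline
(a)&$1\oplus\epsilon$ on inertia&$1-\ell^{-s}$\\
(b)&unipotent on inertia, residually ramified&$1-\ell^{-1-s}$\\
(c)&residually irreducible, reducible on inertia&$1+\ell^{-s}$\\
(d)&residually irreducible on inertia&$1$
\end{tabular}
\end{center}

Let $\xi=\chi\psi$, where $\psi$ is a character of $U^{(1)}$. It is even, of conductor $p^c>1$. Put $\eta=\xi\bar\epsilon$, $N_2=4N_\epsilon^2N_1$, $N_3=N_2p^{2c}$ and
\[
D(h,\xi,s)=L^{N_3}(2s,\xi^2)\sum_{l\ge1}\eta(l)\,C(l^2,h)\,l^{1-k-s}.
\]
Comparing Euler factors gives, for $j=0,1$,
\begin{equation}\label{euler}
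D(h,\xi,j)=E_j(\xi)\,E_j^h(\xi)\,L(j,\Ad h\otimes\xi).
\end{equation}
Here $E_j$ does not depend on $h$. It is a product of terms $1\pm\xi(\ell)\ell^{-j}$, coming from the primes of types (a) and (c), and from $\ell=2$ if $N_0$ is odd. The factor $E_j^h$ is the product of $(1-\xi(q)q^{-j})(1-\xi(q)q^{-j}\beta_q/\alpha_q)$ over the $q\in Q$ at which $h$ is old, where $\alpha_q=C(q,h)$ and $\beta_q$ is the other Hecke root.

\emph{Step 2: two families of kernels.} Put $\theta_\eta=\sum_{l\ge1}\eta(l)e^{2\pi\ii l^2z}$ and
\[
E(z,s)=L^{N_3}(4s+2k-2,\xi^2)\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N_3)}\xi(d_\gamma)\,J(\gamma,z)^{1-2k}\operatorname{Im}(\gamma z)^s,
\]
where $J$ is the automorphy factor of weight $1/2$. Take $s=(1-k+j)/2$ and put $a=(k+j)/2$. Let $\bar h$ be the form with conjugate coefficients. Unfolding gives
\[
\langle\bar h,\theta_\eta E\rangle_{N_3}=(4\pi)^{1/2-a}\,\Gamma(a-\tfrac12)\,D(h,\xi,j).
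\]

Apply the unitary Fricke involution $W_{N_3}$. Below, $\doteq$ denotes equality up to a $p$-adic unit independent of $\xi$ and $l$, and $\tau$ is a Gauss sum. We have $\theta_\eta|W_{N_3}\doteq\tau(\eta)p^{-c/2}\theta_{\bar\eta}(N_1z)$. Let $\chi_D$ be the character of $\Q(\sqrt{-lN_1})$, with discriminant $D$. By \cite[Proposition 1]{Shimura75}, the $l$-th Fourier coefficient of $E|W_{N_3}$, for $l\ne0$, is
\[
\doteq p^{-c(j+1/2)}\,L^{N_3}(j,\xi\chi_D)\,B_l\cdot y^s\int_{\mathbb R}(x+\ii y)^{-a}(x-\ii y)^{-s}e^{-2\pi\ii lx}dx .
\]
Here $B_l=\sum\mu(b_1)\,\xi\chi_D(b_1)\,\xi(b_2)^2\,b_1^{-j}b_2^{1-2j}$, summed over positive $b_1,b_2$ prime to $N_3$ with $(b_1b_2)^2\mid l$. For $l>0$, the factor $y^s\int$ is $\doteq\pi^a\Gamma(a)^{-1}l^{a-1}e^{-2\pi ly}$ times a rational polynomial in $1/\pi ly$, of degree $k/2-1$ and constant term $1$.

Apply $U_p$ to the product $(\theta_\eta E)|W_{N_3}$. Since $\bar\eta$ vanishes on multiples of $p$, only those $l$ contribute for which $-lN_1$ is a non-zero square modulo $p$. For these, $\chi_D(p)=1$. The terms with $l<0$ vanish: for $j=0$ because $\xi\chi_D$ is even and non-trivial, and for $j=1$ because the integral is zero. So the result is nearly holomorphic of degree less than $k/2$. Scale it so that its coefficients are those of
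\[
U_p\Big(\theta_{\bar\eta}(N_1z)\sum_{l>0}\big(\tau(\bar\xi)/\pi\big)^j\,l^{a-1}L^{N_3}(j,\xi\chi_D)\,B_l\,e^{2\pi\ii lz}\Big).
\]

As functions of $\psi$, these coefficients lie in $\Lambda$. For $j=0$ this is the integrality of the Kubota--Leopoldt function, since $p\nmid D$. For $j=1$ it follows in the same way from
\[
\tau(\bar\xi)L(1,\xi\chi_D)/\pi=\xi(D)|D|^{-1/2}L(0,\bar\xi\chi_D),
\]
which holds because $\chi_D(p)=1$.

Now take the ordinary holomorphic projection, as in Proposition \ref{RS}. Apply Hida's twisted trace from level $N_2p$ to level $N_1p$, which preserves integrality \cite{Hida88}, and project to $\mathcal S$. We obtain elements $\Psi_j\in\mathcal S\otimes\Lambda$.

Hecke operators are self-adjoint for the pairing $(h,h')_{N'}=\langle\bar h|W_{N'},h'\rangle_{N'}$. The twisted trace preserves this pairing up to a unit, and $(h,h')_{N'p}=p^{1-k/2}(h,U_ph')_{N'}$ when $p\mid N'$. Put $\{h\}=p^{k/2-1}(h,h)_{N_1p}$. Collecting the constants and using the duplication formula, the $h$-component of $\Psi_j$ is
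\begin{equation}\label{psi}
\Psi_j[h](\xi)\doteq\bar\xi(N_\epsilon)\,\tau(\bar\xi)^{1+j}\Big(\frac{\epsilon(p)p^{k-2+j}}{C(p,h)^2}\Big)^c\,\frac{\Gamma(k-1+j)\,D(h,\xi,j)}{\pi^{k-1+2j}\,\{h\}} .
\end{equation}

\emph{Step 3: removing $E_0$.} Since $\xi$ is ramified at $p$, the functional equation of Gelbart and Jacquet \cite{GJ} reads
\[
\Gamma(k-1)\pi^{1-k}L(0,\Ad h\otimes\xi)\doteq\xi(N_{\Ad})\,\tau(\xi)^3\,\Gamma(k)\pi^{-k-1}L(1,\Ad h\otimes\bar\xi),
\]
where $N_{\Ad}$ is the prime-to-$p$ conductor of $\Ad h$. Use Step 2 for $\chi$ with $j=0$, and for $\bar\chi$ with $j=1$. By \eqref{euler} and \eqref{psi}, up to a unit of $\Lambda$,
\[
\Psi_0[h](\xi)\cdot E_1E_1^h(\bar\xi)=\Psi_1[h](\bar\xi)\cdot E_0E_0^h(\xi).
\]
The zeros of $E_0$ are characters of finite order. By the Ramanujan bound, $E_1E_1^h$ has no such zero. So $E_0$ divides every $\Psi_0[h]$ in $\Lambda[1/p]$. As $v(E_0)=0$, it follows that $\Psi_0/E_0\in\mathcal S\otimes\Lambda$.

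Let $\Psi\in\mathcal S$ be the value of $\Psi_0/E_0$ at $\xi=\chi$. If $h$ is old at some $q\in Q$, then $E_0^h(\chi)=0$, because $\chi(q)=1$. So $\Psi[h]=0$, and $\Psi$ is new at $Q$. For $h=g_0$, Rankin's formula and the usual calculation for a $p$-stabilisation \cite{Hida85} give
\[
\{g_0\}\sim\mathcal E(g)\,\Gamma(k)\pi^{-k-1}L(1,\Ad g)\cdot b,\qquad b=\prod_{\ell\text{ of type (c)}}(1+\ell^{-1}).
\]
Hence
\[
b\,\Psi[g_0]\sim\frac{p^kL(1,\Ad g\otimes\bar\chi)}{\mathcal E(g)L(1,\Ad g)} .
\]

\emph{Step 4: the denominator.} Let $\T'$ be the algebra generated by the good Hecke operators on the $Q$-new part of $\mathcal S$. Its cotangent space at $g_0$ is dual to a subgroup of $\Sel(\Q,W)$. The classes in this subgroup lie in $H^1_f$ at every prime $\ell\ne p$ not of type (c). For types (a) and (b), the restriction to inertia is constant over $\T'$. For type (d), $H^1(I_\ell,W)=0$. At $q\in Q$ the diagonal characters are constant, so the classes come from the divisible group $H^1(\Q_q,\OO(1)\otimes\Q_p/\Z_p)$.

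So the cotangent space has $v\le s^0+v(b)$. The Fitting ideal of the kernel of $g_0:\T'\to\OO$ annihilates that kernel. Hence some $t\in\T'$ kills all the other eigenforms and has $v(t(g_0))\le s^0+v(b)$. Since $t(g_0)\Psi[g_0]=C(1,t\Psi)$ lies in $\OO$, the proposition follows.
\end{proof}

\begin{theorem}\label{first}
We have $v(\Phi_{F_1,0}[f])=-s_{F_1}(f)>-\infty$.
\end{theorem}

\begin{proof}
Put $F=F_1$ and $d=(p-1)/2$. By Lemmas \ref{PT} and \ref{spread} we may replace $\Sigma$ by $\Sigma\cup Q$, and it suffices to show that $s_F(g)$ is finite and $v(\Phi_{F,0}[g])\le-s_F(g)$.

Let $e_\chi$ be the sum of $-v(L_\ell(1,\Ad g\otimes\chi))$ over the original set $\Sigma$. Put $e_Q=\sum_{q\in Q}v(H^1(\Q_q,W))$. Lemma \ref{PT} gives $s_\Q(g)=s^0+e_1+e_Q$. For $\chi\ne1$, Proposition \ref{raise} gives $v(\Sel(\Q,W\otimes\chi))\le e_\chi+e_Q$, since $\chi$ is trivial at $Q$.

The Euler factors at $Q$ are the same for all $\chi$, and $D_F=p^{d-1}$. So Proposition \ref{adj} gives the second inequality in
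\[
s_F(g)-d\,s_\Q(g)\ \le\ \sum_{\chi\ne1}(e_\chi-e_1-s^0)\ \le\ v\big(\A_F(g)/\A_\Q(g)^d\big).
\]
Now $\Ind_F^\Q(\psi\oplus\psi\omega)$ is the sum of the $d$ representations $\psi\omega^a\oplus\psi\omega^{a+1}$ with $a$ even. By Proposition \ref{RS} and \eqref{allh},
\[
v(\Phi_{F,0}[g])=-d\,s_\Q(g)-v\big(\A_F(g)/\A_\Q(g)^d\big)\le-s_F(g).\qedhere
\]
\end{proof}

\section{The False Tate Curve Congruences}\label{s7}

We return to any odd $p$, and to the original $\OO$ and $\Sigma$. Theorem \ref{first} also holds for $p=3$, by \eqref{base}. Put $a_0=\mathbf L_p(f,\rho_0,r)$. For a measure $\lambda$ on $\G_j$, let $\bar\lambda$ be its image in $\OO[[U^{(j)}]]$.

\begin{prop}\label{measure}
Assume (Ord), (Im) and ($\mu=0$). For each $n$ there are units $u_1,\dots,u_n\in\OO^\times$ and an admissible system $\lambda_j\in\OO[[\G_j]]$ such that
\[
\chi(\lambda_j)=u_j\,\LL(f,\Ind_{K_j}^\Q\chi,r)
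\]
for all characters $\chi$ of $\G_j$.
\end{prop}

\begin{proof}
Take the measures of Proposition \ref{tower}. By Proposition \ref{RS} the formula holds with some constants $u_j$. In particular $\bar\lambda_j=u_jN_{0,j}(a_0)$. Theorem \ref{first} gives $v(\bar\lambda_1)=v(\gamma_1)-s_{F_1}(f)\le0$, so $v(\bar\lambda_1)=0$.

The system $(\bar\lambda_j)$ is admissible by Lemma \ref{ops}. So, modulo $p$, the coefficients of $\bar\lambda_{j+1}$ are the $p$-th powers of those of $\bar\lambda_j$. Hence $v(\bar\lambda_j)=0$ for all $j$. Since also $v(N_{0,j}(a_0))=0$, each $u_j$ is a unit of $\OO$.
\end{proof}

The induced representations are unchanged when $\Z_p^\times$ acts on the factor $\Z/p^n$. So $\lambda_n$ is invariant under this action, and its coefficient at $x\in\Z/p^n$ depends only on the order of $x$. Applying $\chi_n$ to $\lambda_n/u_n$ therefore gives an element $a_n\in\OO[[U^{(n)}]]$. The sum of $\chi_n$ over the elements of a given order is an integer congruent to their number modulo $p$. So $a_n\equiv N_{0,n}(a_0)\bmod p$. This proves Theorem \ref{thm1}.

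The next result is Theorem \ref{thm2}.

\begin{corollary}\label{cor}
Suppose that $\OO$ is unramified. Put $b_j=a_j/N_{0,j}(a_0)$ and $c_j=b_j/\varphi(b_{j-1})$. Then
\[
\prod_{1\le i\le n}N_{i,n}(c_i)^{p^i}\equiv1\mod p^{2n}\,\OO[[U^{(n)}]]_{(p)} .
\]
\end{corollary}

\begin{proof}
For $n=1$ this follows from $c_1=b_1\equiv1\bmod p$. Let $n\ge2$, and put $\Lambda_j=\OO[[U^{(j)}]]_{(p)}$. The element $\beta_j=\lambda_j/\bar\lambda_j$ is a unit of the local ring $\Lambda_j[\Z/p^j]$. By the Artin formalism, its value at a character of $\Z/p^j$ of order $p^i$ is $N_{i,j}(b_i)$.

Extend $\varphi$ to a map $\Lambda_{n-1}[\Z/p^{n-1}]\to\Lambda_n[\Z/p^n]$ by the transfer, and put $t=\beta_n/\varphi(\beta_{n-1})-1$. For $i\geq2$ we have $\varphi\circ N_{i-1,n-1}=N_{i,n}\circ\varphi$. So $t$ vanishes at the trivial character, and its value at a character of order $p^i>1$ is $t_i=N_{i,n}(c_i)-1$.

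Let $T$ be the image of the trace of $C$ on $\Lambda_n[\Z/p^n]$. It is an ideal in the ring of invariants. It consists of the invariant elements whose coefficient at each $x$ of order $p^i$ is divisible by $p^{n-\max(i,1)}$. Admissibility gives
\[
\lambda_n\equiv\varphi(\lambda_{n-1}),\qquad\bar\lambda_n\equiv\varphi(\bar\lambda_{n-1})\pmod T,
\]
and so $t\in T$.

The coefficient of $t$ at $x$ depends only on the order of $x$. For $i\geq1$, a character sum over the elements of order $p^i$ is divisible by $p^{i-1}$. Hence every $t_i$ is divisible by $p^{n-1}$. The coefficient of $t$ at $0$ is $p^{-n}\sum_i(p-1)p^{i-1}t_i$, and it too is divisible by $p^{n-1}$. Therefore
\[
\sum_{1\le i\le n}p^it_i\equiv0\mod p^{2n}.
\]
It follows that $p^n\mid t_1$. So for every $i$ we have $p^{n+1}\mid p^it_i$ and $p^{2n}\mid p^it_i^2$. As $p$ is odd, $(1+t_i)^{p^i}\equiv1+p^it_i\bmod p^it_i^2$. The product is thus congruent to $1+\sum p^it_i\equiv1$ modulo $p^{2n}$.
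\end{proof}

\noindent\textbf{Remark:}
In \cite{Ward} the Euler factors at primes $\ell\mid N$ with $\ell\nmid\Delta$ are kept. The reciprocal of such a factor over $K_j$ is interpolated by
\[
\sum_{\mathfrak A\mid\ell}\mu(\mathfrak A)\big(C(\ell,f)\ell^{-r}\big)^{\log_\ell N\mathfrak A}\,[\mathfrak A].
\]
These elements form an admissible system, by the proof of Proposition \ref{fourier}, and their images in $\OO[[U^{(j)}]]$ have $\mu$-invariant zero. The proof of Corollary \ref{cor} applies to them unchanged. So \eqref{kato} remains true when these factors are restored.

\medskip
\noindent\textbf{Remark:}
The congruences between eigenforms handled in \S\ref{s4} cannot be assumed away once $n\ge2$. A Hida family through $f$ contains a form $f'$ of weight $k$ whose character has order $p$ and conductor $p^2$. Over $F_n$, the form $f'$ acquires level prime to $p$ and trivial character, and its eigenvalues are congruent to those of $f$. The two base changes are distinct. Otherwise $f'$ would be a twist of $f$ by a character of $\Gal(F_n/\Q)$, and comparing the unramified quotients at $p$ would force that character to be trivial.

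\end{document}
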